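# Exact laws for transient superradiance in black hole perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy of a charged scalar field outside a Reissner–Nordström–AdS₄ black brane can grow transiently although every quasinormal mode decays. Numerical work on sums of $M$ modes suggested that this growth is unbounded as $M\to\infty$. We prove that it is bounded throughout the stable phase, and we determine its size. Let $\eta<1$ be the ratio of the scalar charge to its critical value. Then i) the energy growth curve never exceeds $(1+\eta)/(1-\eta)$ and converges at late times to exactly $1/(1-\eta)$, which in the probe limit is $T/(T-T_c)$; ii) the truncated growth curves converge to the full one; iii) near the transition, one explicit formula describes both, uniformly in time and in $M$. It shows that the peak first grows like $\log M$ and saturates only when $M$ is exponentially large in $1/(1-\eta)$. We also obtain the critical behaviour of the Kreiss constant.

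**Keywords:** non-modal, quasinormal modes, black holes, transients, superradiance, pseudospectra, holographic superconductor

## 1 Introduction

Quasinormal modes (QNMs) govern the late-time relaxation of a black hole [1]. They are a less reliable guide at earlier times, because the Hamiltonian that generates the evolution is non-normal [2, 3]. The review [4] describes three consequences. Sums of $M$ QNMs can keep their energy for a time of order $\log M$ [5]. Higher-derivative Sobolev norms can grow [6]. Finally, the energy itself can grow, through transient superradiance [7].

The last effect was found numerically in the normal phase of the holographic superconductor [8, 9], within the span of the first $M$ QNMs. The peak energy gain increased with $M$ over the whole range studied, and [7] suggested that it is unbounded, in contrast with shear flows. Here we solve this problem analytically, in the same model and the same norm.

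The Reissner–Nordström (RN)–AdS₄ brane is

$$
ds^2=\frac{1}{z^2}\Big(-F\,dt^2+\frac{dz^2}{F}+d\vec y^{\,2}\Big),\qquad F=1-\Big(1+\frac{\mu^2}{4}\Big)z^3+\frac{\mu^2}{4}z^4,
$$

with gauge field $A=a\,dt$, $a=\mu(1-z)$, and surface gravity $\kappa=(12-\mu^2)/8>0$. The scalar has mass squared $-2$, dimension $\Delta=2$ and charge $q$. By complex conjugation we may take $q\ge0$. With $\psi=z\,e^{i\vec k\cdot\vec y}\phi$ and $x=\int_0^z dz/F\in[0,\infty)$, it obeys

$$
(\partial_t-iqa)^2\phi-\partial_x^2\phi+V\phi=0,\qquad \phi|_{x=0}=0, \tag{1}
$$

where $V=F\,[\vec k^2+(1+\mu^2/4)z-\mu^2z^2/2]$. The probe limit is $\mu\to0$ at fixed $q\mu$.

We use hyperboloidal slices $t=\tau+h(x)$ and write $\sigma=h'$ and $w=1-\sigma^2$. The coordinate $\rho=e^{-2\kappa x}\in[0,1]$ is regular at the horizon. Dots and primes denote derivatives in the coordinates $(\tau,x)$, in which

$$
w\ddot\phi+2\sigma\dot\phi'+(\sigma'-2iqa)\dot\phi+L_q\phi=0,\qquad L_q=-\partial_x^2+V-q^2a^2. \tag{2}
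$$

For $u=(\phi,\dot\phi)$ this reads $i\partial_\tau u=\mathcal Hu$, and we put $S(\tau)=e^{-i\mathcal H\tau}$. The observable of [7] is the energy defined by the gauge-invariant scalar stress tensor. Dropping the derivative of $F|\phi|^2/z$, a function that vanishes at both ends, it is

$$
\|u\|^2=E_\psi[u]=\int_0^\infty\Big(w|\dot\phi-iqa\phi|^2+|\phi'-iq\sigma a\phi|^2+V|\phi|^2\Big)dx. \tag{3}
$$

We need only three properties of this system.

- **(A1)** $a\not\equiv0$ and $V$ are real-analytic in $\rho\in[0,1]$ and vanish at $\rho=0$.
- **(A2)** The slices are smooth and spacelike up to the future horizon: $\sigma$ is smooth in $\rho$, $\sigma=1$ at $\rho=0$, and $w/\rho>0$ on $[0,1]$.
- **(A3)** $\int(|\phi'|^2+V|\phi|^2)\,dx>0$ for all non-zero $\phi$ with $\phi(0)=0$ and $\phi'\in L^2$.

Property (A3) says that (3) is a norm. It is immediate in the probe limit, and for $q\neq0$ it follows from modal stability (section 3.1).

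The energy space $X$ consists of the pairs with $\phi(0)=0$ and $\int(|\phi'|^2+w|\dot\phi|^2)\,dx<\infty$. QNMs are the eigenfunctions of $\mathcal H$ that are smooth in $\rho\in[0,1]$, as in [7, 10]. We list their frequencies $\omega_0,\omega_1,\dots$ by decreasing imaginary part, with algebraic multiplicity. A *mode space* is the span of finitely many QNMs, with initial segments of Jordan chains included if a frequency is repeated. If $W$ is a mode space or $X$ itself, its growth curve is

$$
G_W(\tau)=\sup_{0\ne u\in W}\frac{\|S(\tau)u\|^2}{\|u\|^2}.
$$

We write $G$ for $W=X$, and $G_M$ for the span of the first $M$ modes.

On a fixed background, let $0<q_c=q_0<q_1<\cdots$ be the charges that admit a static zero mode, meaning a solution of $L_q\phi=0$ with $\phi(0)=0$ and $\phi'\in L^2$. Set

$$
\eta=q/q_c .
$$

**Theorem 1.** *All QNMs decay if and only if $\eta<1$. In that case the following hold.*

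*(i) For every slicing,*

$$
\sup_{\tau\ge0}G(\tau)\le\frac{1+\eta}{1-\eta},\qquad \lim_{\tau\to\infty}G(\tau)=\frac{1}{1-\eta}. \tag{4}
$$

*Moreover $S(\tau)S(\tau)^\dagger$ converges in operator norm. The limit is the identity plus a compact operator, and its eigenvalues other than $1$ are $q_n/(q_n\pm q)$.*

*(ii) The QNMs and their Jordan chains span a dense subspace of $X$. As $M\to\infty$, $G_M(\tau)$ increases to $G(\tau)$, and the growth factor $\sup_\tau G_M(\tau)$ increases to a finite limit between $1/(1-\eta)$ and $(1+\eta)/(1-\eta)$.*

The second result gives the whole growth curve near the transition. Let $\phi_0$ be the zero mode at $q_c$, normalised to $1$ at the horizon. Define

$$
I_j=\int_0^\infty(q_ca)^j\phi_0^2\,dx\quad(j=1,2),\qquad \Lambda=\frac{4I_2}{1+4I_1^2},\qquad \gamma=-\operatorname{Im}\omega_0 .
$$

For $n\geq1$ put $t_n=2|\operatorname{Im}\omega_n|/|\omega_n|^2$. For a mode space $W$, let $\tau_W$ be the sum of $t_n$ over its frequencies other than $\omega_0$. Put $\tau_X=\infty$.

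**Theorem 2.** *There are $\eta_0<1$ and $C$, depending only on the background, $\vec k$ and the slicing, with the following property. Let $\eta_0\le\eta\le1$, and let $W$ be $X$ or any mode space containing the fundamental mode. Then for all $\tau\ge0$,*

$$
\Big|\sqrt{G_W(\tau)}-\sqrt{\mathcal G_W(\tau)}\Big|\le C,\qquad
\mathcal G_W(\tau)=\begin{cases}\dfrac{e^{-2\gamma(\tau-\tau_W)_+}-e^{-2\gamma\tau}}{1-\eta},&\eta<1,\\[2mm] \Lambda\min(\tau,\tau_W),&\eta=1.\end{cases} \tag{5}
$$

*Here $\gamma=\tfrac12\Lambda(1-\eta)+O((1-\eta)^2)$. For the first $M$ modes, $\tau_W=(2/\kappa)\log M+O(1)$, uniformly in $\eta$.*

Several ingredients come from earlier work. The use of a positive canonical energy to bound perturbations is standard [11, 12], and the upper bound in (4) is an application of it. Growing modes near a zero mode of RN–AdS were constructed rigorously in [13]. The linear vanishing of $\gamma$ is the known critical slowing down of the model [14, 15]. We describe solutions by their signal on the horizon, which is a Lax–Phillips translation representation [16]. For neutral fields, [5] already observed that the horizon flux expresses $G_W$ in terms of the frequencies. To our knowledge, the exact limit (4), the saturation in $M$ and the law (5) are new.

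## 2 Insights from the spectrum

### 2.1 Zero modes and the two energies

Besides (3) there is the canonical energy

$$
\|u\|_c^2=E_c[u]=\int_0^\infty\Big(w|\dot\phi|^2+|\phi'|^2+(V-q^2a^2)|\phi|^2\Big)dx .
$$

For solutions that are smooth up to the horizon, multiplying (2) by $\overline{\dot\phi}$ and integrating gives

$$
\partial_\tau E_c=-2|\dot\phi(\tau,\infty)|^2. \tag{6}
$$

We write $\langle\cdot,\cdot\rangle$ and $\langle\cdot,\cdot\rangle_c$ for the two Hermitian forms, antilinear in the first slot.

Data in $C_c^\infty(0,\infty)^2$ are dense in $X$. They give smooth solutions, since (2) is a regular hyperbolic equation in $(\tau,\rho)$. When $a=V=0$, (6) shows that the evolution is a contraction semigroup on $X$. The terms containing $a$ and $V$ are bounded perturbations of its generator, because $a/w$ and $V/w$ are bounded and $|\phi(x)|^2\le x\|\phi'\|_{L^2}^2$. Hence $S(\tau)$ is a strongly continuous semigroup, and it is norm-continuous in $q$.

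The same pointwise bound and Rellich's theorem show that multiplication by an exponentially decaying function is compact from $\{\phi(0)=0,\ \phi'\in L^2\}$ to $L^2$. Thus the form in (A3) is equivalent to $\|\phi'\|^2_{L^2}$. The numbers $q_n^{-2}$ are the eigenvalues of the compact positive form $\int a^2|\phi|^2$ relative to it.

**Lemma 1.** *We have $E_c[u]=\langle u,(1+K)u\rangle$ with $K$ compact and self-adjoint. For $q>0$ the non-zero eigenvalues of $K$ are $\pm q/q_n$, and each is simple. In particular,*

$$
(1-\eta)E_\psi\le E_c\le(1+\eta)E_\psi, \tag{7}
$$

*and both constants are attained.*

*Proof.* Change variables to $(v,\pi)=e^{-iq\int_0^x\sigma a}\,(\phi,\ \dot\phi-iqa\phi)$. This is a bounded invertible map of $X$. Expanding the squares gives

$$
E_\psi=\int\big(w|\pi|^2+|v'|^2+V|v|^2\big)dx,\qquad E_c=E_\psi+qB,\qquad B=2\int a\operatorname{Im}\big[\bar v(w\pi+\sigma v')\big]dx .
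$$

In these variables neither $E_\psi$ nor $B$ depends on $q$, and $B$ is compact.

For any real $p$, the form $E_\psi+pB$ is the canonical energy of a field of charge $p$. In the original variables for that charge, its null space consists of the pairs $(\phi,0)$ with $L_p\phi=0$. This space is one-dimensional if $|p|=q_n$ and trivial otherwise. So the non-zero eigenvalues of $B$ relative to $E_\psi$ are $\pm1/q_n$. ∎

### 2.2 The Jost function

A solution $e^{-i\omega t}f(x)$ of the field equation satisfies $f''+[(\omega+qa)^2-V]f=0$. Let

$$
f(x,\omega)=e^{i\omega x}\sum_{n\ge0}c_n\rho^n,\qquad c_0=1,
$$

be the ingoing solution, continued to all $x\ge0$. Define

$$
J(\omega)=f(0,\omega),\qquad \mathcal J(\omega)=J(\omega)/\Gamma(1-i\omega/\kappa).
$$

Put $\tilde f(x,\omega)=\overline{f(x,\bar\omega)}$ and $\tilde J(\omega)=\tilde f(0,\omega)$. The solution with $f_D(0)=0$ and $f_D'(0)=1$ is entire in $\omega$ and equals

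$$
f_D=(\tilde Jf-J\tilde f)/(2i\omega). \tag{8}
$$

**Lemma 2.** *The following hold, with bounds uniform for bounded $q$.*

*(a) $\mathcal J$ is entire of order at most one, and $J(\omega)\sinh(\pi\omega/\kappa)/\omega$ is entire of exponential type.*

*(b) For $\operatorname{Im}\omega\ge-\kappa/2$, the function $e^{-i\omega x}f$ is bounded and its $x$-derivative is $O(\rho)$. Moreover $|J(\omega)|\to1$ as $|\omega|\to\infty$, both in this half-plane and in a sector $-\theta\le\arg\omega\le\pi+\theta$ with $\theta>0$.*

*(c) The QNM frequencies are the zeros of $\mathcal J$, with multiplicity.*

*Proof.* (a) Expand $V-q^2a^2-2\omega qa=\sum_{j\ge1}p_j\rho^j$. By (A1), $|p_j|\le C(1+|\omega|)\rho_0^{-j}$ for some $\rho_0\in(0,1)$. The recurrence is

$$
4\kappa^2n\,(n-i\omega/\kappa)\,c_n=\sum_{j=1}^np_jc_{n-j}.
$$

So $f$ has at most simple poles, at $\omega=-i\kappa n$ with $n\ge1$. The sums $s_n=\sum_{j\le n}|c_j|\rho_0^j$ obey

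$$
s_n\le s_{n-1}\Big(1+\frac{C(1+|\omega|)}{n\,|n-i\omega/\kappa|}\Big).
$$

Outside discs of radius $\kappa/4$ about these points, Cauchy–Schwarz gives $\sum_n(n|n-i\omega/\kappa|)^{-1}\le C$. Hence the series is bounded by $e^{C(1+|\omega|)}$ for $|\rho|\le\rho_0$. Gronwall's inequality carries a bound of this form over the finite interval from $\rho=\rho_0/2$ to $x=0$. The factors $1/\Gamma$ and $\sinh$ each remove the poles, and the maximum principle covers the discs.

(b) Write $f=\exp\big(i\omega x-iq\int_x^\infty a\big)\,m$. Then $m''+2i(\omega+qa)m'=(V-iqa')m$, so

$$
m(x)=1+\int_x^\infty Y(x,y)\,(V-iqa')(y)\,m(y)\,dy,\qquad Y(x,y)=\int_x^{y}e^{2i\int_s^{y}(\omega+qa)}ds .
$$

For $\operatorname{Im}\omega\ge-\kappa/2$, an integration by parts gives $|Y|\le C(1+y)e^{\kappa y}/(1+|\omega|)$. Since $V-iqa'=O(\rho)$, Volterra iteration gives $m=1+O((1+|\omega|)^{-1})$. Differentiating the integral equation gives $m'=O(\rho)$.

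By (A1), $a$ and $V$ extend holomorphically to a sector $|\arg x|\le\theta$ and remain $O(|\rho|)$ there. The same argument on the rays $\arg x=\pm\theta$ covers $\operatorname{Im}(\omega e^{\pm i\theta})\ge0$.

(c) By (A2), $h-x$ is smooth in $\rho$. So $\omega$ is a QNM frequency exactly when $e^{-i\omega x}f_D$ is smooth in $\rho$. For $\operatorname{Im}\omega>-\kappa$, the only solutions with this regularity are the multiples of $f$, which proves the claim there.

For $\operatorname{Im}\omega<0$ write $e^{-i\omega x}\tilde f=\rho^{i\omega/\kappa}\tilde m$. Here $\tilde m$ is analytic in $(\rho,\omega)$ and equals $1$ at $\rho=0$. By (8), $-2i\omega e^{-i\omega x}f_D$ is a holomorphic family of smooth functions plus $J\rho^{i\omega/\kappa}\tilde m$. Near $\omega=-i\kappa n$ the same is true with the last term replaced by $J(\rho^{i\omega/\kappa}-\rho^n)\tilde m$, which has no pole.

In both cases the last term is $\mathcal J(\omega)$ times a holomorphic family of non-smooth functions. At $\omega=-i\kappa n$ that function is a non-zero multiple of $\tilde m\rho^n\log\rho$. Jordan chains are generated by $\omega$-derivatives of the Dirichlet mode, so the length of the smooth chain is the order of the zero of $\mathcal J$. ∎

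### 2.3 The critical mode and the overtones

**Lemma 3.** *For $\eta\le1$ there is no QNM with $\operatorname{Im}\omega\ge0$, except $\omega=0$ at $\eta=1$. For $\eta$ near $1$ the fundamental frequency is simple, and*

$$
\omega_0=\frac{2I_2}{2I_1+i}\,(1-\eta)+O((1-\eta)^2). \tag{9}
$$

*All other frequencies then satisfy $\operatorname{Im}\omega_n\le-\delta$, for a fixed $\delta>0$.*

*Proof.* A QNM with $\operatorname{Im}\omega>-\kappa$ can be normalised to $1$ at the horizon. Then (6) reads

$$
E_c\operatorname{Im}\omega=-|\omega|^2. \tag{10}
$$

For $\eta\le1$ we have $E_c\ge0$. So $\operatorname{Im}\omega\ge0$ forces $\omega=0$, and hence $\eta=1$.

Integrating the derivative of the Wronskian of $\phi_0$ and $f$ gives, for $\operatorname{Im}\omega>0$,

$$
-\phi_0'(0)J(\omega)=\int_0^\infty\big[(\omega+qa)^2-q_c^2a^2\big]\phi_0f\,dx .
$$

Since $\int\phi_0f\,dx=i/\omega+O(1)$, the right-hand side is $(2I_1+i)\omega-2I_2(1-\eta)$ to first order in $\omega$ and $1-\eta$. The implicit function theorem gives (9). The last claim follows from Lemma 2(b) and Hurwitz's theorem. ∎

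This proves the expansion of $\gamma$ in Theorem 2. It also shows that $|\omega_0|$, $\gamma$ and $1-\eta$ are comparable.

**Lemma 4.** *For $\eta\le1$,*

$$
\sum_{n\ge1}|\omega_n|^{-2}\le C,\qquad \sum_{n=1}^{M-1}t_n=\frac2\kappa\log M+O(1). \tag{11}
$$

*The constants are uniform for $\eta$ near $1$.*

*Proof.* The function $J(\omega)\sinh(\pi\omega/\kappa)/[\omega(\omega-\omega_0)]$ has exponential type. By Lemma 3 and its proof, its value at the origin stays away from zero. Jensen's formula therefore gives $\#\{n\ge1:|\omega_n|\le r\}\le Cr$, which implies the first bound.

Hadamard's theorem gives

$$
\mathcal J(\omega)=(\omega-\omega_0)\,e^{\alpha+\beta\omega}\prod_{n\ge1}(1-\omega/\omega_n)\,e^{\omega/\omega_n}.
$$

The constants $\alpha,\beta$ are bounded, since they are fixed by the value and derivative of $\mathcal J/(\omega-\omega_0)$ at the origin.

Take $\omega=ir$ with $r$ large. By Lemma 2(b) and Stirling's formula, $\log|\mathcal J(ir)|=-(r/\kappa)\log r+O(r)$. By the counting bound, the factors with $|\omega_n|>2r$ contribute $O(r)$ to this logarithm. For the remaining factors,

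$$
|e^{ir/\omega_n}|=e^{-rt_n/2},\qquad 0\le\sum\log|1-ir/\omega_n|\le\sum\log(1+r/|\omega_n|)=O(r).
$$

It follows that

$$
\sum_{n\ge1,\ |\omega_n|\le r}t_n=\frac2\kappa\log r+O(1). \tag{12}
$$

Since $t_n\le2/|\omega_n|$, (12) implies that the annulus $r<|\omega|\le Ar$ contains at least $r/2$ zeros, for a large fixed $A$. So the counting function is comparable to $r$ at large $r$. By Lemmas 2(b) and 3, $|\operatorname{Im}\omega_n|$ is comparable to $|\omega_n|$. Both are therefore comparable to $n$, and the second sum in (11) differs by $O(1)$ from (12) at $r=M$. ∎

## 3 Time domain

### 3.1 The signal on the horizon

We write $\hat g(\omega)=\int e^{i\omega s}g(s)\,ds$ and use two standard facts about $g\in L^2(0,\infty)$ [17]. If $g\ne0$, the zeros $\lambda_n$ of $\hat g$ in the upper half-plane satisfy the Blaschke condition $\sum\operatorname{Im}\lambda_n/(1+|\lambda_n|^2)<\infty$. If $\hat g(\lambda)=0$ with $\operatorname{Im}\lambda>0$, then $\hat g(\omega)(\omega-\bar\lambda)/(\omega-\lambda)$ is again the transform of a function in $L^2(0,\infty)$.

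**Lemma 5.** *Suppose that all QNMs decay. Then $\eta<1$, and*

$$
(Ru)(s)=\sqrt2\,\dot\phi(s,\infty)
$$

*extends to a unitary map from $(X,\|\cdot\|_c)$ onto $L^2(0,\infty)$. It satisfies $(RS(\tau)u)(s)=(Ru)(s+\tau)$. The QNMs and their Jordan chains have dense span in $X$.*

*Proof.* Take smooth data $u$ of compact support. For large $\operatorname{Im}\omega$, the first component of $\hat u(\omega)=\int_0^\infty e^{i\omega\tau}S(\tau)u\,d\tau$ is

$$
\hat\phi(x)=\frac{e^{-i\omega h(x)}}{J(\omega)}\int_0^\infty f_D(\min(x,y))\,f(\max(x,y))\,e^{i\omega h(y)}j(y)\,dy,
$$

where $j=w(\dot\phi-i\omega\phi)+2\sigma\phi'+(\sigma'-2iqa)\phi$ at $\tau=0$. The second component is $-i\omega\hat\phi-\phi|_{\tau=0}$.

By hypothesis and Lemma 2(b), $1/J$ is bounded in a half-plane $\operatorname{Im}\omega\ge-\delta$ with $0<\delta<\kappa/2$. Beyond the support of $j$, $\hat\phi$ is a multiple of $e^{-i\omega h}f$, whose derivative decays like $\rho$. Thus $\hat u$ extends to this half-plane as a holomorphic $X$-valued function, polynomially bounded on horizontal strips.

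Now let $u_\xi=\int\xi(s)S(s)u\,ds$ with $\xi\in C_c^\infty(0,\infty)$. Such data are dense in $X$ and give smooth solutions. For large $c$,

$$
S(\tau)u_\xi=\frac1{2\pi}\int_{\operatorname{Im}\omega=c}e^{-i\omega\tau}\hat\xi(-\omega)\,\hat u(\omega)\,d\omega .
$$

The factor $\hat\xi$ decays rapidly on strips, so we may move the contour to $\operatorname{Im}\omega=-\delta$. Hence $S(\tau)u_\xi\to0$ in $X$, and (6) gives $E_c[u_\xi]=\|Ru_\xi\|^2_{L^2}$.

By density $E_c\ge0$, so $\eta\le1$ by Lemma 1. Equality is excluded because $J(0)\ne0$. For every smooth solution, (6) now gives $\|Ru\|_{L^2}\le\|u\|_c$, with equality on a dense set. So $R$ extends to an isometry, and the shift property holds by continuity.

Being injective, $R$ maps the span of a Jordan chain of length $d$ at $\omega_n$ onto the span of $s^je^{-i\omega_ns}$, $j<d$. If $g$ is orthogonal to all these functions, then $\hat g$ vanishes at every $\bar\omega_n$, with multiplicity. By (11) these points violate the Blaschke condition, so $g=0$. This is the Müntz–Szász argument, and it proves both surjectivity and density. ∎

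The derivation of $E_c\ge0$ did not use (A3). Modal stability therefore implies $L_0\ge q^2a^2$, which gives (A3) when $q\neq0$.

### 3.2 The late-time plateau

*Proof of Theorem 1.* The stability criterion follows from Lemmas 3 and 5. Since $E_c$ does not increase, (7) gives the upper bound in (4).

Let $S^*$ denote the adjoint of $S=S(\tau)$ in the canonical product. By Lemma 5, $S$ is a left shift and $S^*$ is a right shift. Hence $SS^*=1$, and $S\to0$ strongly as $\tau\to\infty$. By Lemma 1, the adjoint in the energy product is $S^\dagger=(1+K)S^*(1+K)^{-1}$. Therefore

$$
SS^\dagger=(1+SKS^*)(1+K)^{-1}.
$$

Since $K$ is compact, $SK\to0$ in operator norm. So $SS^\dagger\to(1+K)^{-1}$ in norm, and Lemma 1 gives the eigenvalues of the limit. The largest is $1/(1-\eta)$, which proves (i) because $G=\|SS^\dagger\|$.

The spans of the first $M$ modes are nested and have dense union. So $G_M(\tau)$ increases to $G(\tau)$, and $\sup_\tau G_M$ increases to $\sup_\tau G$. Together with (4), this proves (ii). ∎

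### 3.3 Separating the critical mode

From now on $\eta_0\le\eta<1$, with $\eta_0$ close enough to $1$. All constants are independent of $\eta$, $\tau$ and $W$.

Let $u_0=(\chi_0,-i\omega_0\chi_0)$ be the fundamental mode, with $\chi_0(\infty)=1$. As $\eta\to1$ it converges in $X$ to $(\phi_0,0)$. By (10), $\|u_0\|_c^2=|\omega_0|^2/\gamma$, which tends to zero. Define

$$
\mathbf e=\frac{u_0}{\|u_0\|_c},\qquad \ell(u)=\frac{\langle u_0,u\rangle_c}{\|u_0\|_c^2},\qquad X_1=\ker\ell,
$$

and the local norm

$$
|u|_{\rm loc}^2=\int_0^\infty e^{-\kappa x}\big(|\phi|^2+|\phi'|^2+w|\dot\phi|^2\big)dx\le C\|u\|^2 .
$$

**Lemma 6.**

*(a) $|\ell(u)|\le C|u|_{\rm loc}$, and $|\langle u,\tilde u\rangle-\langle u,\tilde u\rangle_c|\le C|u|_{\rm loc}|\tilde u|_{\rm loc}$.*

*(b) $\|u\|\le C\|u\|_c$ on $X_1$, and $\|\mathbf e\|=(1-\eta)^{-1/2}+O(1)$.*

*(c) If $u\in X_1$ lies in the domain of $\mathcal H$, then $|u|_{\rm loc}\le C\|\mathcal Hu\|$.*

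*Proof.* (a) Equation (2) and Lemma 2(b) give

$$
L_q\chi_0=\omega_0^2w\chi_0+i\omega_0\big[2\sigma\chi_0'+(\sigma'-2iqa)\chi_0\big]=O(|\omega_0|\rho).
$$

Integrating by parts,

$$
\langle u_0,u\rangle_c=\int\big(i\bar\omega_0w\bar\chi_0\dot\phi+\overline{L_q\chi_0}\,\phi\big)dx=O(|\omega_0|\,|u|_{\rm loc}).
$$

Since $\|u_0\|_c^2\ge|\omega_0|$, the first bound follows. This formula also extends $\ell$ to all pairs of finite local norm. The second bound follows from the identity

$$
E_\psi-E_c=\int\Big(2q^2a^2|\phi|^2-2qa\operatorname{Im}\big[\bar\phi(w\dot\phi+\sigma\phi')\big]\Big)dx .
$$

(b) Let $b$ be a unit eigenvector of $K$ with eigenvalue $-\eta$. Write $u=\beta b+u_\perp$, a splitting that is orthogonal in both products. By Lemma 1,

$$
\|u_\perp\|^2\le(1-q_c/q_1)^{-1}\|u\|_c^2 .
$$

For $u=u_0$, the coefficient $\beta$ is bounded, $u_\perp\to0$ as $\eta\to1$, and $\ell(u_0)=1$. Hence $|\ell(b)|\ge1/C$. For $u\in X_1$ it follows that $|\beta|\le C\|u_\perp\|$, which is the first claim.

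Projecting onto $X_1$, we obtain for every $u\in X$

$$
\big\|u-\langle\mathbf e,u\rangle_c\,\mathbf e\big\|\le C\|u\|_c . \tag{13}
$$

Taking the supremum of $\|u\|$ over $\|u\|_c=1$ and using Lemma 1 gives the second claim.

(c) Write $-i\mathcal Hu=(\dot\phi,\ddot\phi)$. By (2), $\|L_q\phi\|_{L^2}\le C\|\mathcal Hu\|$. Also $\int w|\dot\phi|^2\le C\|\mathcal Hu\|^2$. Solutions of $L_q\phi=0$ grow at most linearly and have bounded derivatives. Variation of constants from $x=0$ therefore gives, for some number $\alpha$,

$$
|u-\alpha u_s|_{\rm loc}\le C\|\mathcal Hu\|,\qquad u_s=\big(\phi_0'(0)f_D(\cdot,0),\,0\big).
$$

As $\eta\to1$, both $u_s$ and $u_0$ tend to $(\phi_0,0)$ in the local norm. So $\ell(u_s)\to1$ by (a). The condition $\ell(u)=0$ then gives $|\alpha|\le C\|\mathcal Hu\|$. ∎

### 3.4 The growth curve near the transition

*Proof of Theorem 2.* The statements about $\gamma$ and $\tau_W$ were proved in Lemmas 3 and 4. We prove (5) first for $\eta<1$.

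*Step 1: reduction to one vector.* Let $\Pi$ be the projection onto $W\cap X_1$ that is orthogonal in the canonical product. Put $\zeta_\tau=\Pi S(\tau)^*\mathbf e$. Every $u\in W$ splits as $u=\ell(u)u_0+\Pi u$. The evolution of the first term has norm $O(\|u\|)$. Applying (13) to the evolution of the second gives

$$
S(\tau)u=\langle\zeta_\tau,u\rangle_c\,\mathbf e+O(\|u\|). \tag{14}
$$

Since $\zeta_\tau\in W$, Lemma 6(a) gives

$$
\sup_{u\in W,\ \|u\|=1}|\langle\zeta_\tau,u\rangle_c|=\|\zeta_\tau\|+O(|\zeta_\tau|_{\rm loc})=\|\zeta_\tau\|_c+O(|\zeta_\tau|_{\rm loc}).
$$

Hence

$$
\sqrt{G_W(\tau)}=\|\mathbf e\|\,\big(\|\zeta_\tau\|_c+O(|\zeta_\tau|_{\rm loc})\big)+O(1). \tag{15}
$$

*Step 2: the horizon signal of $\zeta_\tau$.* Consider the Fourier multipliers

$$
\Theta_0=\frac{\omega-\bar\omega_0}{\omega-\omega_0},\qquad \Theta=\prod\frac{1-\omega/\bar\omega_n}{1-\omega/\omega_n},
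$$

where the product runs over the frequencies of $W$ other than $\omega_0$. They are unitary on $L^2(\mathbb R)$ and map $L^2(0,\infty)$ into itself. By the facts recalled in section 3.1, $RX_1=\Theta_0L^2(0,\infty)$, and the orthogonal complement of $RW$ is $\Theta_0\Theta L^2(0,\infty)$. If $P$ denotes restriction to $s>0$, then

$$
R\Pi R^{-1}=\Theta_0\,(1-\Theta P\bar\Theta)\,P\bar\Theta_0 .
$$

For $W=X$ the term containing $\Theta$ is absent.

Adjust the phase of $\mathbf e$ so that $R\mathbf e=\sqrt{2\gamma}\,e^{-i\omega_0s}$. The multiplier $\bar\Theta_0$ sends this function to $-\sqrt{2\gamma}\,e^{-i\bar\omega_0s}\mathbf 1_{s<0}$, and $S(\tau)^*$ is a delay by $\tau$. Therefore

$$
R\zeta_\tau=-\sqrt{2\gamma}\;\Theta_0(1-\Theta P\bar\Theta)g_\tau,\qquad g_\tau(s)=e^{i\bar\omega_0(\tau-s)}\mathbf 1_{0<s<\tau}.
$$

We now show that $\Theta$ acts on $g_\tau$ as a delay by $\tau_W$, up to a bounded error. For real $\omega$, the $n$th factor of $\Theta$ differs from $e^{i\omega t_n}$ by at most $C\omega^2/|\omega_n|^2$. This follows from Taylor's theorem when $|\omega|\le|\omega_n|/2$. Otherwise it holds because both numbers have modulus one. Summing with (11),

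$$
|\Theta(\omega)-e^{i\omega\tau_W}|\le C\min(1,\omega^2).
$$

Also $|\hat g_\tau(\omega)|\le2/|\omega-\bar\omega_0|\le C/|\omega|$, because $|\omega_0|\le C\gamma$. By Plancherel's theorem, $(\Theta-e^{i\omega\tau_W})g_\tau$ and $(\bar\Theta-e^{-i\omega\tau_W})g_\tau$ are bounded in $L^2$, uniformly in $\tau$.

Thus, with errors in $L^2$,

$$
P\bar\Theta g_\tau=g_{(\tau-\tau_W)_+}+O(1),\qquad \Theta P\bar\Theta g_\tau=g_\tau\mathbf 1_{s>\tau_W}+O(1).
$$

We conclude that

$$
R\zeta_\tau=-\sqrt{2\gamma}\;\Theta_0(g+\varepsilon),\qquad g=g_\tau\mathbf 1_{s<\tau_W},\qquad \|\varepsilon\|_{L^2(0,\infty)}\le C. \tag{16}
$$

Direct integration gives $2\gamma\|g\|^2_{L^2}=(1-\eta)\mathcal G_W(\tau)\le1$. So

$$
\|\zeta_\tau\|_c=\sqrt{(1-\eta)\mathcal G_W(\tau)}+O(\sqrt\gamma). \tag{17}
$$

*Step 3: the local norm of $\zeta_\tau$.* The function $g$ is bounded by $1$, and its total variation is at most $2+|\omega_0|/\gamma\le C$. Hence $\|g-g(\cdot-r)\|_{L^2}\le C$ for $0\le r\le1$. The average $\tilde g=\int_0^1g(\cdot-r)\,dr$ lies in $H^1(\mathbb R)$, is supported in $s\ge0$, and satisfies

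$$
\|\tilde g-g\|_{L^2}+\|\partial_s\tilde g\|_{L^2}\le C.
$$

Put $\tilde\zeta=R^{-1}\Theta_0\tilde g\in X_1$. The generator of the left shift is $\partial_s$. So $\tilde\zeta$ is in the domain of $\mathcal H$, and $-i\mathcal H\tilde\zeta=R^{-1}\Theta_0\partial_s\tilde g$. This vector lies in $X_1$ and has bounded canonical norm. Lemma 6(b) and (c) then give $|\tilde\zeta|_{\rm loc}\le C$.

The remainder $R^{-1}\Theta_0(g-\tilde g+\varepsilon)$ also lies in $X_1$ and has bounded canonical norm. By Lemma 6(b), its local norm is bounded too. Hence $|\zeta_\tau|_{\rm loc}\le C\sqrt\gamma$.

Insert this bound, (17) and Lemma 6(b) into (15). Since $\gamma\le C(1-\eta)$, we obtain (5) for $\eta<1$.

*Step 4: the critical point.* Fix $\tau$ and let $q\uparrow q_c$. Both $S(\tau)$ and the norm (3) are continuous in $q$. Given a mode space $W$ at $q_c$, choose zeros of $\mathcal J$ that converge to its frequencies.

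The corresponding mode spaces converge to $W$. Indeed, $u_0$ converges, and by (8) the data of the Dirichlet mode, as elements of $X$, are holomorphic in $\operatorname{Im}\omega<0$ and continuous in $q$. Where frequencies merge, divided differences converge to the Jordan chain.

So $G_W(\tau)$ and $\tau_W$ converge to their critical values. Since $2\gamma/(1-\eta)\to\Lambda$, the function $\mathcal G_W(\tau)$ tends to $\Lambda\min(\tau,\tau_W)$. The constant $C$ is uniform, so (5) passes to the limit. ∎

### 3.5 The pseudospectrum

The same estimates describe the pseudospectrum in the unstable half-plane, for the full Hamiltonian and for its truncations $\mathcal H_W$. Recall that the Kreiss constant can be written as $\mathcal K(\mathcal H)=\sup_{\operatorname{Im}\omega>0}\operatorname{Im}\omega\,\|(\mathcal H-\omega)^{-1}\|$ [3].

**Corollary.** *Let $\eta_0\le\eta<1$ and let $W$ be as in Theorem 2. Uniformly for $\nu=\operatorname{Im}\omega>0$,*

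$$
\nu\,\|(\mathcal H_W-\omega)^{-1}\|=\left[\frac{\gamma\nu\,(1-e^{-2\nu\tau_W})}{(1-\eta)\,|\omega-\omega_0|^2}\right]^{1/2}+O(1).
$$

*In particular, $\mathcal K(\mathcal H)=\tfrac12(1-\eta)^{-1/2}+O(1)$.*

*Proof.* On $W$ we have $\nu(\mathcal H_W-\omega)^{-1}=i\nu\int_0^\infty e^{i\omega\tau}S(\tau)\,d\tau$. The modulus of the weight has integral one, so (14) and the bounds of Steps 2 and 3 survive this averaging. The vector $\zeta_\tau$ is replaced by $\nu\int_0^\infty e^{-i\bar\omega\tau}\zeta_\tau\,d\tau$. The function $g$ in (16) is replaced by

$$
\frac{\nu\,e^{-i\bar\omega s}}{i(\bar\omega-\bar\omega_0)}\,\mathbf 1_{0<s<\tau_W}.
$$

Computing its norm and arguing as for (15) gives the formula. Finally, $\gamma\nu/|\omega-\omega_0|^2$ has maximum $1/4$, attained at $\omega=\bar\omega_0$. ∎

## 4 Discussion

Theorem 1 joins two of the phenomena reviewed in [4]. The plateau of a neutral field has height one, and a charge raises it to $1/(1-\eta)$. Growth therefore occurs at every non-zero charge in the stable phase, and closeness to the transition only controls its size. Each individual solution still decays, because the optimal initial data change with the target time.

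In the probe limit, at $\vec k=0$ and fixed chemical potential, $\eta=T_c/T$. For every $T>T_c$,

$$
\lim_{\tau\to\infty}G(\tau)=\frac{T}{T-T_c},\qquad G_M(\tau)\le\frac{T+T_c}{T-T_c}.
$$

The example displayed in [4] has $q\mu=3.9$, and the known critical value is $q\mu\simeq4.06$ [9, 14]. Its limiting gain is thus about $25$, and no sum of QNMs can gain more than about $50$.

Theorem 2 explains why this ceiling is hard to see numerically. The curve $\mathcal G_W$ peaks at $\tau=\tau_W$, so near the transition

$$
\sup_\tau\sqrt{G_M(\tau)}=\left[\frac{1-M^{-4\gamma/\kappa}}{1-\eta}\right]^{1/2}+O(1).
$$

For $1\ll\log M\ll\kappa/\gamma$, the growth factor is approximately $(2\Lambda/\kappa)\log M$. It saturates only when $\log M$ is of order $\kappa/[\Lambda(1-\eta)]$. At the critical point the growth is unbounded: $G(\tau)\sim\Lambda\tau$ and $\sup_\tau G_M\sim(2\Lambda/\kappa)\log M$. As $\eta\uparrow1$, the Corollary gives $\sup_\tau G\sim4\mathcal K^2$, so the Kreiss lower bound has the correct critical exponent and misses a factor of four in energy.

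The proofs used only (A1)–(A3). They therefore also apply, multipole by multipole, to spherical RN–AdS₄ black holes with the same scalar whenever (3) is a norm, and to subextremal RN black holes inside a Dirichlet mirror.

Some questions remain open. Away from the transition we have located $\sup_\tau G$ only within a factor $1+\eta$. Other conformal dimensions make $V$ singular at the boundary and need a version of Lemma 2 adapted to that singularity. Finally, the analysis is linear, and it does not determine how large the initial amplitude must be for the amplified field to trigger non-linear effects.
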